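\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\vskip5pt}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Binary forms, rational normal curves and webs of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of dimension $r+1$ in which $n$ general points are joined by a rational normal curve of degree $2n-3$ spans a projective space of dimension at most $(n-1)(r+2)-1$. The existence and classification of non--standard extremal varieties was left open by Pirio and Tr\'epreau. We construct such varieties for all $r\geq 2$, $n\geq 3$ from binary forms of degree $n-3$ subject to a quadratic identity. We prove that the construction gives every extremal variety if $n=4$ or $n\geq 7$, and all extremal threefolds with $n\geq 4$ except two. In particular we obtain non--algebraisable webs of maximal rank of every type $(r,n)$ with $r\geq 2$, $n\geq 3$.
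\end{abstract}
\maketitle

\section{Introduction}
Take the threefold $\PP^1\times\PP^1\times\PP^1$, and in it the graphs
\[
t\longmapsto (t, f_1(t), f_2(t))
\]
of pairs of rational functions of degree $m$. Each function depends on $2m+1$ parameters, and one graph passes through $n=2m+1$ general points. Polynomials of tridegree $(2m-1,1,1)$ embed the threefold in $\PP^{8m-1}$ and turn the graphs into rational normal curves of degree $2n-3$. No threefold in which $n$ general points are joined by such a curve spans a larger space.

What are the other varieties with this extremal property? Pirio and Tr\'epreau \cite{PT1} studied the question for curves of any degree $q$. They proved that for $q\neq 2n-3$ an extremal variety is \emph{standard}: it is birational to a variety of minimal degree, in such a way that the curves become linear sections. They posed the existence and classification of non--standard varieties with $q=2n-3$ as an open problem. The same exception appears in their work \cite{PT2} on the problem of Chern and Griffiths \cite{CG}, which asks whether a web of maximal rank is algebraisable. For $n=3$ Pirio and Russo \cite{PR1,PR2} showed that the varieties are, apart from scrolls, the twisted cubics over Jordan algebras of rank three. For $n\geq 4$ we know only of examples \cite{PT1,Pi}, all with $n\leq 6$.

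We shall address two questions.
\begin{itemize}
\item Do non--standard varieties, and non--algebraisable webs of maximal rank, exist for every $n$?
\item What takes the place of a Jordan algebra when $n\geq 4$?
\end{itemize}
Our approach follows that of Dunajski and Godli\'nski \cite{DG} to $G_2$ structures. They identify the deformations of a rational curve with binary forms, so that the torsion of the moduli space is also made of binary forms, and they classify special geometries by the quadratic equations which the torsion must satisfy. Here the torsion comes from a pair $(\eta,b)$ of vector--valued binary forms of degree $n-3$. Their coefficients are linear forms $\eta_j$ and commutative products $b_j$ on $\C^r$, and the equations are
\[
2\,b_i\big(v,b_j(v,v)\big)=\eta_j(v)\,b_i(v,v).
\]
Every solution gives an extremal variety of dimension $r+1$ (formula (\ref{param}), Section 3), and this settles the first question. For $n=4$ and $n\geq 7$ there are no other extremal varieties (Theorem \ref{th.class}, stated in Section 4 and proved in Section 8). The proof has two steps. We first show that the variety is fibred over $\PP^1$ (Section 6), the bound on $n$ coming from the fact that a cubic has at most three linear factors. We then bring the fibres to a normal form (Section 7).

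For $n=5,6$ there are further varieties, which map onto $\PP^{n-3}$. We determine them in dimension three, which is the case of webs of codimension two. We do not list them in higher dimension.

\section{Rational curves and binary forms}
We work over $\C$, and fix $r\geq 2$, $k\geq 2$ and $n=k+1$. The space of binary forms of degree $m$ is $V_m=H^0(\PP^1,\OO(m))$.
\begin{defi}[\cite{PT1}]
The class $\XX(r,n)$ consists of the irreducible varieties $X$ of dimension $r+1$ spanning $\PP^{k(r+2)-1}$, such that $n$ general points of $X$ lie on a rational normal curve of degree $2k-1$ contained in $X$. Such $X$ is standard if there is a birational map to $X$ from a variety $X_0\subset\PP^{r+k}$ of minimal degree $k$, which takes the general section of $X_0$ by a $k$--plane onto such a curve.
\end{defi}
The next result, and Proposition \ref{p.proj} below, are in substance contained in \cite{PT1,PR1}. We include proofs in the form we need.
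\begin{prop}\label{p.bound}
Let $C$ be a smooth rational curve, with ideal $I$, in a connected complex manifold $Y$ of dimension $\rho+1$. Let its normal bundle be $N=\bigoplus\OO(a_i)$ with all $a_i\geq m\geq 1$, and let $L$ be a line bundle of degree $2m-1$ on $C$. Then $h^0(Y,L)\leq m(\rho+2)$. If equality holds, then $N\cong\OO(m)^\rho$, $H^0(Y,L)\cong H^0(L/I^2L)$, and the sections of $L$ embed a neighbourhood of $C$, taking $C$ to a rational normal curve.
\end{prop}
\pf Filter the sections by their order of vanishing along $C$. The $j$th quotient injects into $H^0(C,L\otimes S^jN^*)$. This space has dimension $2m$ for $j=0$ and is zero for $j\geq 2$. For $j=1$ its dimension is at most $m\rho$, with equality only if all $a_i=m$. In the extremal case the sections cut out the complete system on $C$, and those which vanish on $C$ generate $L\otimes N^*$. So they define a map which is injective on $C$ and an immersion along $C$.\done

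Let $Y$ be a smooth projective variety of dimension $r+1$, and $H$ a line bundle such that $W=H^0(Y,H)$ has dimension $k(r+2)$. We call a smooth rational curve $C\subset Y$ \emph{admissible} if
\[
H\cdot C=2k-1,\qquad N=E\otimes\OO(k),\qquad \dim E=r.
\]
By Kodaira's theorem \cite{Kod} such a curve moves in a smooth family $M$, with
\begin{equation}\label{tangent}
T_CM=H^0(C,N)=E\otimes V_k.
\end{equation}
Since $H^1(N(-n))=0$, any $n$ distinct points of $C$ can be moved independently. Thus the image of $Y$ under $W$ belongs to $\XX(r,n)$. By Proposition \ref{p.bound}, every section of $H$ on a connected neighbourhood of $C$ lies in $W$.

Conversely, let $X$ span $\PP^{k(r+2)-1}$, and let $n$ general points lie on a smooth rational curve of degree $2k-1$. Take a resolution $Y$ of $X$, and let $H$ be the hyperplane bundle. For a general curve of a family passing through $n$ general points, evaluation of $H^0(N)$ at $n$ points is onto, by generic smoothness. Hence all $a_i\geq k$, and Proposition \ref{p.bound} shows that $h^0(Y,H)=k(r+2)$ and that the curve is admissible. From now on we work with such a pair $(Y,H)$.

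\subsection{Torsion}
We say that $C$ is \emph{fibred} if there is a holomorphic map $t$ from a neighbourhood of $C$ to $\PP^1$ which is an isomorphism on $C$. Choose, to second order along $C$, $E$--valued fibre coordinates $v$ over $t\neq\infty$ and $v'$ over $t\neq 0,\infty$, such that $t^{-k}v'$ is a fibre coordinate at $\infty$ and
\[
v'=v+\tau(v)+O(v^3).
\]
The quadratic term defines a class
\[
\tau\in H^1(\PP^1,\OO(-k))\otimes S^2E^*\otimes E,
\]
which we call the torsion. It is the extension class of $I/I^3$, regarded through $t$ as a vector bundle on $\PP^1$. It is therefore independent of the coordinates, and varies holomorphically with $C$. The space $H^1(\OO(-k))$ has basis $t^{-1},\dots,t^{-(k-1)}$, and is isomorphic to $V_{k-2}$ by Serre duality. So the torsion is a binary form of degree $k-2$.
\begin{prop}\label{p.tors}
Let $C$ be fibred. Suppose that for each non--zero $e\in E^*$ there is a germ of a smooth hypersurface along $C$ with conormal direction $e$. Then $\tau(v)\wedge v=0$ for all $v\in E$.
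\end{prop}
\pf In the two charts the hypersurface is a graph over $\ker e$, given to second order by $e(v)=\kappa(v)$ and $e(v')=\kappa'(v')$. The quadratic forms $\kappa,\kappa'$ on $\ker e$ are sections of $\OO(-k)$ over the respective charts. On $\ker e$ we have $e(\tau(v))=\kappa'(v)-\kappa(v)$, which is a coboundary. So the class $\tau(v)$ is killed by every $e$ which kills $v$.\done

\section{Varieties from binary forms}
Let $\eta_j\in E^*$ and $b_j\in S^2E^*\otimes E$, for $j=1,\dots,k-1$, satisfy
\begin{equation}\label{ident}
2\,b_i\big(v,b_j(v,v)\big)=\eta_j(v)\,b_i(v,v)\qquad\text{for all } i,j \text{ and } v\in E.
\end{equation}
We regard $\eta_t=\sum\eta_jt^{-j}$ and $b_t=\sum b_jt^{-j}$ as binary forms of degree $k-2$. Then (\ref{ident}) is an equation in $V_{k-2}\otimes V_{k-2}$, and amounts to the vanishing of $k-1$ transvectants. Put
\[
P=1+\eta_t(v)+\tfrac12\eta_t\big(b_t(v,v)\big),\qquad S=v+b_t(v,v),
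\]
and write $[\ \cdot\ ]_+$ for the polynomial part in $t$. We define $X(\eta,b)\subset\PP^{k(r+2)-1}$ to be the closure of the image of $\C\times E$ under the map with components
\begin{equation}\label{param}
[t^aP]_+\quad(0\leq a\leq 2k-1),\qquad [t^aS]_+\quad(0\leq a\leq k-1).
\end{equation}

To interpret this formula, take any subspace $K\subset S^2E^*$, and let $q:E\times E\to K^*$ be the tautological symmetric bilinear map. Let $F_K\subset\PP(\C\oplus E\oplus K^*)$ be the closure of the set of points
\[
(x_0:x_1:x_2)=(1:v:q(v,v)).
\]
This is an Euler--symmetric variety in the sense of Fu and Hwang \cite{FH}. For $\eta\in E^*$ and $B\in\operatorname{Hom}(K^*,E)$ set
\begin{equation}\label{delta}
\delta(\eta,B)(v)=\eta(v)\,q(v,v)-2q\big(v,Bq(v,v)\big),\qquad \p_K=\ker\delta.
\end{equation}
A pair $p=(\eta,B)$ defines the linear vector field $(x_0,x_1,x_2)\mapsto(\eta(x_1),Bx_2,0)$. The derivative of $x_0x_2-q(x_1,x_1)$ along it, at the point $(1,v,q(v,v))$, is $\delta(p)(v)$. So for $p\in\p_K$ the transformation $\exp p$, given by
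\begin{equation}\label{exp}
x_0'=x_0+\eta(x_1)+\tfrac12\eta(Bx_2),\qquad x_1'=x_1+Bx_2,\qquad x_2'=x_2,
\end{equation}
preserves $F_K$.
\begin{prop}\label{p.model}
The variety $X(\eta,b)$ belongs to $\XX(r,n)$. It has a fibred admissible curve with torsion $\tau(v)=b_t(v,v)-\eta_t(v)v$.
\end{prop}
\pf Let $K$ be spanned by the components of the $b_j$, so that $b_j=B_j\circ q$. Then (\ref{ident}) says that $p_j=(\eta_j,B_j)\in\p_K$. Put $p(t)=\sum p_jt^{-j}$. Define a vector bundle $\EE$ on $\PP^1$ by taking the components of $x=(x_0,x_1,x_2)$ as a basis over $t\neq\infty$, and those of
\[
t^{2k-1}x_0',\quad t^{k-1}x_1',\quad t^{-1}x_2',\qquad\text{where } x'=\exp(p(t))\,x,
\]
as a basis over $t\neq0$. It is filtered, with quotients
\begin{equation}\label{graded}
\OO(2k-1),\qquad E^*\otimes\OO(k-1),\qquad K\otimes\OO(-1),
\end{equation}
so $h^0(\EE)=k(r+2)$. The expressions $[t^ax_0']_+$ and $[t^ax_1']_+$, with $a$ as in (\ref{param}), differ from $t^ax_0'$ and $t^ax_1'$ by combinations of $x_1',x_2'$ with coefficients $O(t^{-1})$. They are therefore regular at $\infty$, and form a basis of $H^0(\EE)$. At $x=(1,v,q(v,v))$ they reduce to (\ref{param}).

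The transition function preserves $F_K$, so it defines a bundle over $\PP^1$ with fibre $F_K$. The point $(1:0:0)$ gives a section $C$ in the smooth locus. Let $Y$ be a resolution which is an isomorphism near $C$, and $H$ the tautological line bundle. The fibre coordinates are related by $v'=S/P$. This gives $N=E\otimes\OO(k)$ and the stated torsion. Finally $H\cdot C=2k-1$, and $H^0(\EE)$ injects into $H^0(Y,H)$ since $F_K$ is non--degenerate. By Proposition \ref{p.bound} the two spaces are equal, and $C$ is admissible.\done

\section{The classification}
We can now state the results. Their proofs are completed in Section 8.
\begin{theo}\label{th.stand}
The variety $X(\eta,b)$ is standard if and only if $b_j(v,v)\wedge v=0$ for all $j$ and $v$. Non--standard varieties exist in $\XX(r,n)$ for every $r\geq2$ and $n\geq3$.
\end{theo}
\begin{theo}\label{th.class}
Let $X\in\XX(r,n)$, where $r\geq2$ and $n\geq4$. Then one of the following holds.
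\begin{itemize}
\item[1.] $X$ is projectively equivalent to $X(\eta,b)$ for a solution of {\rm(\ref{ident})}.
\item[2.] $n=5$ or $n=6$, and a dominant rational map $X\dashrightarrow\PP^{n-3}$ takes the admissible curves isomorphically to rational normal curves.
\end{itemize}
The only threefolds not of the first kind are the cubic Veronese embedding of $\PP^3$ $(n=6)$ and its projection from a tangent space $(n=5)$.
\end{theo}

A \emph{$d$--web of type $(r,n)$} is a family of $d$ foliations of codimension $r$ on $(\C^{rn},0)$, defined by submersions $u_a$ to $\C^r$, any $n$ of which together give coordinates. Its \emph{rank} is the dimension of the space of relations $\sum u_a^*\omega_a=0$, where the $\omega_a$ are $r$--forms. The bound of Chern and Griffiths \cite{CG,PT2} for the rank is
\[
\sum_{h\geq0}\binom{r-1+h}{h}\max\big(d-(r+h)k-1,\,0\big).
\]
For $d=(r+2)k+1$ it equals $k(r+2)$.

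A web is \emph{Grassmannian} if it is given, on the Grassmannian of $k$--planes in $\PP^{r+k}$, by intersection with $d$ germs of $r$--folds transverse to a given $k$--plane. Algebraisable webs are those equivalent to a Grassmannian web whose germs lie on an algebraic variety of degree $d$. By \cite{PT2}, a web of maximal rank with $r\geq2$ and $d\geq(r+1)k+2$ is algebraisable, unless $n\geq3$ and $d=(r+2)k+1$. This exception always occurs.
\begin{theo}\label{th.web}
For every $r\geq2$ and $n\geq3$ there is a web of type $(r,n)$, with $d=(r+2)(n-1)+1$, which has maximal rank and is not equivalent to a Grassmannian web.
\end{theo}

\section{Examples}
\subsubsection*{Example 1.} Let $E=E'\oplus E''$ and $\eta=0$, and let the $b_j$ be arbitrary quadratic maps from $E'$ to $E''$. Both sides of (\ref{ident}) vanish. The simplest non--zero choice is
\begin{equation}\label{simple}
\eta=0,\qquad b_t(v,v)=t^{-1}v_1^2\,e_2,
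\end{equation}
where $e_1,\dots,e_r$ is a basis of $E$. Here $b_1(v,v)\wedge v\neq0$.

\subsubsection*{Example 2.} Take a quadratic form $\kappa$ on $E$ and vectors $w_1,\dots,w_{k-1}$, and set
\[
b_j(v,v)=\kappa(v,v)\,w_j,\qquad \eta_j(v)=2\kappa(w_j,v).
\]
This solves (\ref{ident}), and $F_K$ is a quadric. The variety is non--standard whenever $b\neq0$.

\subsubsection*{Example 3.} There is a unique map $\PP^1\to\PP^m$ of degree $m$ with prescribed general values at $m+2$ points. So the Segre variety $\PP^1\times\PP^m\times\PP^m$ belongs to $\XX(2m,m+2)$. Proposition \ref{p.normal}, applied to the first projection, presents it as $X(\eta,b)$, where the components of $b$ span the bilinear forms on $\C^m\times\C^m$. If $b_j(v,v)=\lambda_j(v)v$ with some $\lambda_j\neq0$, this span would contain the square $\lambda_j^2$, which it does not. So these smooth varieties are non--standard. The same argument applies to the threefolds of the Introduction.

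\subsubsection*{Example 4.} Six general points of $\PP^3$ lie on a twisted cubic. Hence the cubic Veronese threefold belongs to $\XX(2,6)$, and its image under the cubics singular at a point belongs to $\XX(2,5)$. These examples are known \cite{PT1,Pi}. Another is $\PP^2\times\PP^3$ embedded by $\OO(2,1)$, which belongs to $\XX(4,5)$, the curves having bidegree $(2,3)$. In the three cases a moving linear system has degree $3a$, $3a-c$ with $0\leq c\leq a$, or $2a+3c$ on the curves, where $a,c\geq0$. This degree is never one, so none of these varieties is of the form $X(\eta,b)$.

\section{Tangential projections}
Let $C$ be admissible, and let $x=(x_1,\dots,x_{k-1})$ be distinct points of $C$. Let $\widetilde Y$ be the blow--up of $Y$ at these points, with exceptional divisors $D_a$. We keep the name $C$ for the strict transform.
\begin{prop}\label{p.proj}
The sections in $W$ which are singular at all $x_a$ define a birational map $\pi:\widetilde Y\dashrightarrow\PP^{r+1}$. It is an isomorphism from a Zariski neighbourhood of $C$ to a neighbourhood of a line, and takes each $D_a$ to a hyperplane $\ell_a=0$. It identifies $W$ with a space of forms of degree $2k-1$, and a section has multiplicity at least $j$ at $x_a$ if and only if its form is divisible by $\ell_a^j$.
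\end{prop}
\pf In $\widetilde Y$ the curve $C$ has normal bundle $\OO(1)^r$. The bundle $L=H-2\sum D_a$ has degree one on $C$, and has at least $k(r+2)-(k-1)(r+2)=r+2$ sections. By Proposition \ref{p.bound}, $\pi$ is \'etale along $C$ and maps it isomorphically to a line.

A theorem of Hironaka and Matsumura \cite{HM} says that every formal--rational function along a connected subvariety of positive dimension in a projective space is rational. Therefore $\pi$ is birational, and is an open immersion where it is \'etale. The image of $D_a$ meets the line once, transversally, so it is a hyperplane. Hence $H=L+2\sum D_a$ corresponds to $\OO(2k-1)$. Sections of this bundle near the line are forms, because the complement of a Zariski neighbourhood of a line contains no divisor. Multiplicity at $x_a$ is the order of vanishing along $D_a$.\done

It follows that $Y$ maps birationally onto $X$. Also $\pi$ depends only on $x$, so the admissible curve through $n$ general points is unique, being the preimage of a line. Thus the family $M$ is irreducible.

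The tuples $x$ lying on admissible curves form an irreducible open set $T\subset Y^{k-1}$, invariant under permutations. For $x\in T$ the form
\[
s_a=\ell_a\prod_c\ell_c^2
\]
is, up to scale, the only element of $W$ which is singular at all the points and has multiplicity at least three at $x_a$. It therefore depends algebraically on $x$.

We next move one of the points. Let $x_1'$ be a further point of $C$, and let primes denote the objects attached to $(x_1',x_2,\dots,x_{k-1})$. Use affine coordinates $z$ on $\{\ell_1'\neq0\}$ centred at $\pi'(x_1)$.
\begin{prop}\label{p.exch}
There is a non--zero cubic form $G(z)$, with linear factors $\mu_2,\dots,\mu_{k-1}$, not necessarily distinct, such that after rescaling the $\ell_a$ and $\ell_a'$ we have
\begin{equation}\label{exch}
\frac{\ell_a'}{\ell_1'}=1-\mu_a,\qquad \frac{\ell_a}{\ell_1}=\frac{1-\mu_a}{\mu_a},\qquad a=2,\dots,k-1,
\end{equation}
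as rational functions on $Y$.
\end{prop}
\pf The hyperplanes $\ell_a'=0$ meet the line at distinct points, none of which is the origin. So the first formula defines non--zero linear forms $\mu_a$.

A section which is singular at $x_2,\dots,x_{k-1}$ is the product of $\prod_{c\geq2}(\ell_c')^2$ and a cubic. We represent it by this cubic, which is a polynomial of degree at most three in $z$. The degree is less than three exactly when the section vanishes at $x_1'$. Since this is one linear condition, the cubic parts of all these polynomials are proportional.

The section $s_1$ has a triple point at $z=0$, so it is represented by a homogeneous cubic $G$. For $a\geq2$ the section $s_a$ has a triple point at $x_a$ and is singular at $z=0$. So it is represented by $(1-\mu_a)Q_a$, where $Q_a$ is a non--zero homogeneous quadratic. Comparing cubic parts gives $\mu_aQ_a=G$ after rescaling. Then $\ell_a/\ell_1=s_a/s_1=(1-\mu_a)/\mu_a$.\done

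\begin{prop}\label{p.dich}
Let $k\geq3$. The map
\[
g=(1/\ell_1:\dots:1/\ell_{k-1}):Y\dashrightarrow\PP^{k-2}
\]
is independent of $x\in T$, up to projective transformations. It is regular along every admissible curve, and maps it isomorphically to a rational normal curve. Either the image of $g$ is a curve, so that the admissible curves are fibred, or $k\in\{4,5\}$, the $\ell_a$ are linearly independent for general $x$, and $g$ is dominant.
\end{prop}
\pf By (\ref{exch}) we have $\ell_1/\ell_a=\ell_1'/\ell_a'-1$. So replacing $x_1$ by $x_1'$ changes $g$ by a projective transformation, and the same holds for the other points. As the admissible curve through $x$ varies, the allowed points $x_1'$ fill a dense open subset of $Y$. Thus $k-1$ replacements lead from any $x\in T$ to a general tuple, which proves the first claim.

Take $x$ on $C$. The $\ell_a$ vanish at distinct points of the line $\pi(C)$. So $g$ is regular along $C\setminus\{x_a\}$, and restricts to an embedding of $C$ of degree $k-2$. A second, disjoint tuple on $C$ gives regularity at the points $x_a$.

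Now let $x$ be general. Since $T$ is irreducible and symmetric, either every three of the $\ell_a$ are linearly dependent, or no three are. In the first case, which includes $k=3$, all $\ell_a$ lie in a pencil. The image of $g$ is then a rational normal curve, and $g$ is the required map to $\PP^1$.

In the second case $k\geq4$, and (\ref{exch}) shows that $\mu_2,\dots,\mu_{k-1}$ are pairwise non--proportional. They all divide the cubic $G$, so $k-2\leq3$. The functions $1,1/\mu_2,\dots,1/\mu_{k-1}$ have distinct poles, so they are linearly independent. By (\ref{exch}) so are the $\ell_a$, and $g$ is dominant.\done

\subsection{Threefolds}
\begin{prop}\label{p.three}
If $r=2$ and the image of $g$ is not a curve, then $X$ is one of the two threefolds of Example 4.
\end{prop}
\pf Near $C$ in $\widetilde Y$ we have $g^*\OO(1)=\pi^*\OO(k-2)$. If $k=5$, it follows that $g^*\OO(3)\cong H$ near $C$ in $Y$, the isomorphism extending over the points $x_a$ by Hartogs' theorem. So $W$ contains the pull--backs of all twenty cubics. Since $\dim W=20$, $X$ is the Veronese threefold.

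Let $k=4$, so that $\dim W=16$. The map $g$ is a submersion along $C$: this is clear away from the $x_a$, and these points can be moved. Thus the preimage of the conic $g(C)$ is a smooth surface near $C$, in which $C$ has normal bundle $\OO(4)$. By Proposition \ref{p.bound}, $H$ has at most twelve sections on it. So four sections in $W$ vanish there, and they give four sections of $A=H\otimes g^*\OO(-2)$ near $C$. As $A\cdot C=3$ and $A\otimes N^*$ is negative, restriction to $C$ identifies $H^0(A)$ with $V_3$.

Under $\pi$ these sections become cubic forms. Imposing vanishing at the points $x_a$ gives a basis
\[
\ell_1\ell_2\ell_3,\qquad \ell_2\ell_3m_1,\qquad \ell_1\ell_3m_2,\qquad \ell_1\ell_2m_3,
\]
with $m_i$ linear. If all $m_i$ were in the span of the $\ell_a$, the map defined by $A$ would factor through $g$. It would then have even degree on a general admissible curve, whose image is a general conic. This is false, so by symmetry no $m_i$ is in this span when $x$ is general.

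Let $\{i,j,l\}=\{1,2,3\}$. Consider the quadrics $Q$ with $\ell_i^2\ell_l^2\ell_jQ\in W$. Modulo $\ell_j$ they are determined by the differential of this section at $x_j$, so they span a space of dimension at most three. Multiplying sections of $A$ by sections of $g^*\OO(2)$ shows that they include
\[
\ell_i\ell_l,\qquad \ell_im_j,\qquad \ell_lm_j,\qquad \ell_lm_i.
\]
The first three are independent modulo $\ell_j$, and so $m_i\in\langle\ell_i,\ell_j,m_j\rangle$. Thus the three pencils $\langle\ell_i,m_i\rangle$ meet pairwise. They span all linear forms, so they have a common member $\ell_0$, and we may take $m_1=m_2=m_3=\ell_0$.

In the coordinates $y_a=1/\ell_a$, $a=0,\dots,3$, the system $A$ consists of all linear forms, and $g=(y_1:y_2:y_3)$. So $W$ contains the sixteen cubics which are singular at $(1:0:0:0)$, and is equal to their span.\done

\section{Normal form of the fibres}
We normalise the Taylor expansion of the fibres of $t$ order by order, as in projective differential geometry \cite{GH}. Each obstruction is a section of a negative bundle on $\PP^1$, and so vanishes.
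\begin{prop}\label{p.normal}
If an admissible curve $C$ is fibred, then $X$ is projectively equivalent to $X(\eta,b)$ for a solution of {\rm(\ref{ident})}. The fibres of $t$ are locally isomorphic to $F_K$, where $K$ is spanned by the components of the $b_j$.
\end{prop}
\pf Let $\FF$ be the sheaf of germs of sections of $H$ at points of $C$, regarded through $t$ as a sheaf of modules on $\PP^1$. It is filtered by $\FF^j=I^j\FF$, with
\[
\FF^j/\FF^{j+1}=S^jE^*\otimes\OO(2k-1-jk),\qquad W=H^0(\FF)=H^0(\FF/\FF^2).
\]
Let $\EE\subset\FF$ be the subsheaf generated by $W$. It is a globally generated vector bundle, so $H^1(\EE)=0$, and $H^0(\EE)=W$. It maps onto $\FF/\FF^2$, which is also globally generated. The kernel $\EE^2$ has $H^0=H^1=0$, and is therefore a sum of copies of $\OO(-1)$.

The map $\EE^2\to\FF^2/\FF^3=S^2E^*\otimes\OO(-1)$ is given by a constant matrix. It is injective, because there is no non--zero map from $\OO(-1)$ to $\FF^3$. Hence $\EE^2=K\otimes\OO(-1)$ for a subspace $K\subset S^2E^*$, and $\EE$ is filtered with quotients (\ref{graded}).

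Call a local splitting $x=(x_0,x_1,x_2)$ of this filtration a \emph{frame}. In a frame, $v=x_1/x_0$ is a coordinate on the fibres, and
\[
x_2/x_0=q(v,v)+f_3(v)+f_4(v)+\cdots,
\]
where $f_j$ is a local section of $S^jE^*\otimes K^*\otimes\OO((2-j)k)$. Two frames are related by
\[
x_0'=x_0+\eta(x_1)+\zeta(x_2),\qquad x_1'=x_1+Bx_2,\qquad x_2'=x_2,
\]
where $\eta$ and $B$ have coefficients in $\OO(-k)$, and $\zeta$ is a local section of $K\otimes\OO(-2k)$. Then $v'=v+Bq(v,v)-\eta(v)v+O(v^3)$, and substitution gives
\[
f_3'=f_3+\delta(\eta,B),
\]
with $\delta$ as in (\ref{delta}). So the class of $f_3$ is a global section of $\operatorname{coker}\delta\otimes\OO(-k)$, and must vanish. Frames with $f_3=0$ therefore exist locally.

Two such frames differ by $\exp p$, with $p$ a local section of $\p_K\otimes\OO(-k)$, followed by a map $x_0\mapsto x_0+\zeta(x_2)$. The transformation $\exp p$ preserves $F_K$ and acts trivially on its conormal space at $(1:0:0)$. So it does not change the first non--vanishing $f_j$. The second map gives
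\[
f_4'=f_4+\zeta\big(q(v,v)\big)\,q(v,v),
\]
and the last term determines $\zeta$. The class of $f_4$ modulo such terms is a global section of a sum of copies of $\OO(-2k)$, so it vanishes too. Hence frames with $f_3=f_4=0$ exist locally, and any two of them differ by some $\exp p$. In these frames the first non--vanishing $f_j$ would be a global section of a negative bundle. We conclude that
\[
x_0x_2=q(x_1,x_1).
\]

For $p,p'\in\p_K$, the maps $\exp p\,\exp p'$ and $\exp(p+p')$ both preserve $F_K$, and differ only by a term $\zeta$. By the formula for $f_4'$ they are equal. So the normalised frames form a torsor under the additive sheaf $\p_K\otimes\OO(-k)$. Its class in $\p_K\otimes H^1(\OO(-k))$ is represented by a cocycle
\[
p(t)=\sum_{j=1}^{k-1}(\eta_j,B_j)\,t^{-j},\qquad(\eta_j,B_j)\in\p_K.
\]
Put $b_j=B_j\circ q$. Applying $B_i$ to the equation $\delta(\eta_j,B_j)=0$ gives (\ref{ident}). The bundle $\EE$ has the transition function used in Proposition \ref{p.model}. So $W=H^0(\EE)$ is spanned by the functions (\ref{param}) of the local coordinates $(t,v)$, and $X=X(\eta,b)$. Finally, $W$ generates $\EE$, and involves $x_2$ only through the $B_jx_2$. So the components of the $b_j$ span $K$.\done

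\section{Proofs of the theorems}
\noindent{\bf Proof of Theorem \ref{th.class}.} Apply Proposition \ref{p.dich}. If the image of $g$ is a curve, Proposition \ref{p.normal} gives the first alternative. Otherwise the second holds. The statement on threefolds follows from Proposition \ref{p.three} and Example 4.\done

\noindent{\bf Proof of Theorem \ref{th.stand}.} Suppose that $X(\eta,b)$ is standard. A general section $C_0$ of $X_0$ by a $k$--plane has normal bundle $\OO(k)^r$, and avoids the singularities of $X_0$ and the indeterminacy locus of $X_0\dashrightarrow Y$. It maps isomorphically to a general admissible curve $C$. The induced map of normal bundles is generically injective, and the bundles have equal degree, so it is an isomorphism. Thus $X_0$ and $Y$ are isomorphic near these curves.

The hyperplanes containing $C_0$ now supply the hypersurfaces required by Proposition \ref{p.tors}. Hence $\tau(v)\wedge v=0$ for general $C$. Since $M$ is irreducible, this holds by continuity for the curve of Proposition \ref{p.model}. That is, $b_j(v,v)\wedge v=0$.

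Conversely, let $b_j(v,v)=\lambda_j(v)v$. If $b\neq0$, then (\ref{ident}) gives $\eta_j=2\lambda_j$. So $P=(1+\lambda_t(v))^2$ and $v'=v/(1+\lambda_t(v))$. If $b=0$, then $v'=v/(1+\eta_t(v))$. In both cases the transition function is projective linear. So $Y$ is birational, by a map which is an isomorphism near $C$, to the projective bundle of an extension
\[
0\to E^*\otimes\OO\to\mathcal G\to\OO(k)\to0.
\]
The bundle $\mathcal G$ is globally generated of degree $k$, and maps this projective bundle birationally to a scroll of minimal degree in $\PP^{r+k}$. The curve $C$ is cut out by the $r$ sections from $E^*$, and its deformations are the sections by $k$--planes. So $X(\eta,b)$ is standard.

The existence statement follows from (\ref{simple}).\done

\noindent{\bf Proof of Theorem \ref{th.web}.} Take the data (\ref{simple}), for which $v'=v+t^{-1}v_1^2e_2$. The admissible curves near $C$ are parametrised by the polynomials $R\in E\otimes V_k\cong\C^{rn}$, through
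\[
v(t)=R(t)-\big[t^{-1}R_1(t)^2\big]_{>k}\,e_2,
\]
where $[\ \cdot\ ]_{>k}$ denotes the terms of degree greater than $k$. Indeed $v'(t)=O(t^k)$. Choose distinct $t_1,\dots,t_d\in\C$, with $d=(r+2)k+1$, and put $u_a=v(t_a)$. In terms of (\ref{tangent}), $du_a$ is evaluation at $t_a$. So the $u_a$ define a web of type $(r,n)$ near $R=0$.

For $s\in W$ consider
\[
\omega(t)=s(t,v(t))\,dv_1(t)\wedge\dots\wedge dv_r(t),
\]
where the differentials are taken in $R$. This is a polynomial in $t$. Its first factor has degree at most $2k-1$. The second is unchanged when $v$ is replaced by $v'$, so it has degree at most $rk$. Hence $\deg\omega\leq d-2$, and Lagrange interpolation gives
\[
\sum_a\frac{\omega(t_a)}{\prod_{c\neq a}(t_a-t_c)}=0.
\]
This is a relation of the required form. It is non--trivial for $s\neq0$, since $s(t,v)$ has degree less than $d$ in $t$. So the rank attains the bound $k(r+2)$.

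Suppose that the web is equivalent to a Grassmannian web, defined by germs $Z_a$ near a $k$--plane $\Pi$. For a hyperplane $\Lambda\supset\Pi$, the $k$--planes in $\Lambda$ form a submanifold $M_\Lambda$ of codimension $k+1$, which is mapped into the hypersurface $Z_a\cap\Lambda$ of $Z_a$. Therefore, at each of its points, the conormal space of $M_\Lambda$ contains non--zero covectors
\[
\epsilon_a\otimes\mathrm{ev}_{t_a}\in E^*\otimes V_k^*,\qquad a=1,\dots,d.
\]
Any $k+2$ of these are linearly dependent. There is only one relation between $k+2$ evaluation functionals, and all its coefficients are non--zero. So the $\epsilon_a$ are proportional to a single $e\in E^*$, and the tangent space of $M_\Lambda$ is $\ker e\otimes V_k$.

The evaluation map from $M_\Lambda\times\PP^1$ to $Y$ thus has constant rank $r$. Its image is a germ of a smooth hypersurface along $C$ with conormal direction $e$. Every direction occurs, since $Z_1\cap\Lambda$ can have any tangent hyperplane in $Z_1$. By Proposition \ref{p.tors} we get $b_1(v,v)\wedge v=0$, which contradicts (\ref{simple}).\done

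\end{document}
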